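\documentclass[11pt]{amsart}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\newcommand{\Et}{\mathrm{E}(2)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Critical Coupling for Homogeneous RG-2 Flow]{The Critical Coupling for Second-Order Renormalization Group Flow of Homogeneous Three-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{RG flow; homogeneous geometries.}

\begin{abstract}
We determine the forward behavior of the second order Renormalization Group flow for every homogeneous three-dimensional initial geometry and every positive coupling $\alpha$, assuming neither rotational symmetry nor unimodularity. Each geometry has a critical coupling $\alpha_*$, which is infinite exactly when its Ricci curvature is nonnegative. The solution has the limiting shape of the Ricci flow if and only if $\alpha<\alpha_*$. For $\alpha>\alpha_*$ it becomes singular in finite time and, apart from two explicit exceptions, the singularity is modeled on Nil. We also identify the critical solutions. In particular, the flow on $\SU$ need not become round, and on $\Et$ it can become singular while the scalar curvature stays bounded.
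\end{abstract}

\maketitle

\section{Introduction}

Truncating the Renormalization Group flow of the nonlinear sigma model \cite{Fr} after two loops gives the \emph{RG-2 flow}
\begin{equation}\label{RG}
\partial_t g_{ij}=-2R_{ij}-\frac{\alpha}{2}R_{iklm}R_j{}^{klm},
\end{equation}
where $\alpha>0$ is the coupling constant. For $\alpha=0$ this would be the Ricci flow, and one would like to know for which initial metrics and which couplings the two flows have the same asymptotics.

On a homogeneous three-manifold, \eqref{RG} is a system of ODEs, and we write $[0,T)$ for the maximal interval of existence of its solution. Gimre, Guenther and Isenberg \cite{GGI} studied this system on the symmetric spaces, on Nil, and on $\SU$, Sol and $\SL$. For the last three groups they assumed that two of the three metric coefficients are equal (the \emph{LRS} condition), which reduces the problem to a phase plane.

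Here we treat all simply connected homogeneous three-manifolds, and hence all of their locally homogeneous quotients. (The names $\SL$ and $\Et$ refer to the universal covers.) The main result, Theorem \ref{main}, is that the behavior is governed by one number $\alpha_*=\alpha_*(g_0)\in(0,\infty]$ attached to the initial metric $g_0$. The table summarizes the outcome. The entries for $\alpha<\alpha_*$ are the known limits of the Ricci flow \cite{IJ,KM,GP,Ar}.

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
 & $\alpha<\alpha_*$ & $\alpha=\alpha_*$ & $\alpha>\alpha_*$\\ \hline
$\SU$ & round singularity & rank-one singularity & Nil singularity\\
$\SL$ & expanding pancake & collapse, with the & Nil singularity, except\\
 & & curvature of $\mathrm H(2)\times\R$ & for at most one $\alpha$\\
$\Et$ & flat limit & singularity with bounded & Nil singularity\\
 & & scalar curvature & \\
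other solvable & expanding Ricci soliton & steady RG-2 soliton & Nil singularity, unless\\
groups & & & $g_0$ is a Ricci soliton
\end{tabular}
\end{center}

We say that a solution is \emph{modeled on} a given left-invariant geometry if, as $t\to T$, its structure constants in suitable orthonormal frames converge, after rescaling, to those of that geometry. A \emph{round}, \emph{Nil} or \emph{rank-one singularity} is a solution with $T<\infty$ that is modeled, respectively, on the round sphere, on Nil, or on a metric on $\SU$ or $\SL$ whose Ricci tensor has rank one.

For $\SU$, let $A\ge B\ge C$ be the metric coefficients in a Milnor frame. Then $\alpha_*$ is finite precisely when $A_0>B_0+C_0$. In \cite{GGI} it is shown that LRS solutions on $\SU$ shrink to a point, and it is also stated that they all approach isotropy.\footnote{We refer throughout to the arXiv version of \cite{GGI}.} The second statement fails for Berger spheres with $A_0>2B_0=2C_0$ and large $\alpha$. This agrees with the numerical phase portraits of Das, Prabhu and Kar \cite{Das}.

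For $\SL$, the solution is immortal exactly when $\alpha\le\alpha_*$. Even in the LRS case, \cite{GGI} left undetermined the life span of the solutions with $(A,C)\to(2\alpha,0)$, and which solutions these are. We show that they are the ones with $\alpha=\alpha_*$, that they are immortal, and that $C\sim\alpha^2/t$.

The main difficulty is to show that on $\SU$ and $\SL$, where the phase space is three dimensional, each transition occurs only once as $\alpha$ increases. We introduce a time parameter in which the derivative of the solution with respect to $\alpha$ satisfies a linear system of only two equations, and we find cones that this system preserves. For the solvable groups, phase plane methods suffice.

Section \ref{Prev} reviews earlier work, and Section \ref{Eqns} sets up the equations. Section \ref{Tools} contains the arguments common to $\SU$ and $\SL$. The theorems are proved in Section \ref{Analysis}.

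\section{Earlier Work on RG-2 Flow}\label{Prev}

On closed manifolds, \eqref{RG} has a short-time solution if $1+\alpha K>0$ for all sectional curvatures $K$ of the initial metric \cite{CM,GGI3}; see \cite{GGI2} for a survey. Homogeneous solutions need no such condition, but we will see that it implies $\alpha<\alpha_*$.

Besides \cite{GGI}, the closest work on homogeneous solutions is the following. Das, Prabhu and Kar \cite{Das} examined the unimodular groups, largely numerically. Glickenstein and Wu \cite{GW} wrote the flow in terms of structure constants, following \cite{GP}; this is our equation \eqref{a}. They and Wears \cite{We} found steady solitons on the unimodular groups, including one on Sol that is not LRS. We show that this soliton is the limit of every critical non-LRS solution on Sol. Further homogeneous fixed points and steady solitons are studied in \cite{GMVV}. Our contribution concerns the dynamics, and we make no claim of novelty for the solitons themselves.

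We use Milnor's frames and curvature variables \cite{Mi}. For the solvable groups we follow the setup used by Arroyo \cite{Ar} for the Ricci flow. The use of invariant cones is standard in the theory of cooperative systems \cite{Sm}.

\section{The RG-2 Flow Equations for Homogeneous Geometries}\label{Eqns}

A simply connected homogeneous three-manifold is either $S^2\times\R$ or a Lie group with a left-invariant metric, and the group is $\SU$, $\SL$ or a semidirect product $\R^2\rtimes\R$ (see \cite{Mi,MP}). On $S^2\times\R$ the sphere shrinks to a point for every $\alpha$, as under Ricci flow \cite{GGI}, and flat metrics are stationary. In these cases we set $\alpha_*=\infty$.

If $g(t)$ solves \eqref{RG}, then $\alpha^{-1}g(\alpha t)$ solves it with coupling $1$. \emph{In all lemmas and calculations we therefore take $\alpha=1$.} Varying $\alpha$ then amounts to multiplying the initial structure constants, in an orthonormal frame, by $\sqrt\alpha$. A dot denotes $d/dt$, and $\sim$ means that a ratio tends to $1$.

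The eigenvalues $K_1,K_2,K_3$ of $\mathcal K=\frac R2\Id-Rc$ are the principal sectional curvatures, with $K_i$ belonging to the plane orthogonal to the $i$th eigenvector. Put $f(K)=2K+K^2$ and $f_i=f(K_i)$. Then \eqref{RG} reads
\begin{equation}\label{Q}
\dot g=-g(Q\,\cdot,\cdot),\qquad Q=\tr f(\mathcal K)\,\Id-f(\mathcal K).
\end{equation}

\subsection{The groups $\SU$ and $\SL$}
In a Milnor frame with structure constants $\pm2$, the metric is diagonal with entries $A,B,C$. The corresponding orthonormal frame satisfies $[e_j,e_k]=a_ie_i$ for cyclic $(i,j,k)$, where
\[
a=(a_1,a_2,a_3)=\frac{2}{\sqrt{ABC}}\,(A,B,\pm C),\qquad
A=\frac4{|a_2a_3|},\quad B=\frac4{|a_1a_3|},\quad C=\frac4{a_1a_2}.
\]
The sign is $+$ for $\SU$ and $-$ for $\SL$. From now on $\{i,j,k\}=\{1,2,3\}$. Define
\[
s=\tfrac12(a_1+a_2+a_3),\qquad \mu_i=s-a_i,\qquad S=\mu_1\mu_2+\mu_1\mu_3+\mu_2\mu_3,\qquad P=\mu_1\mu_2\mu_3 .
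\]
Then $a_i=\mu_j+\mu_k$, and Milnor's formula $Rc(e_i,e_i)=K_j+K_k=2\mu_j\mu_k$ gives
\begin{equation}\label{K}
K_i=\mu_ia_i-\mu_j\mu_k=2(s-a_i)a_i-S,\qquad K_i^2=S^2-4Pa_i .
\end{equation}
By \eqref{Q} we have $\dot A=-(f_2+f_3)A$, and similarly for $B$ and $C$. Hence
\begin{equation}\label{a}
\dot a_i=a_if_i,\qquad f_i=S^2-2S+4(s-P)a_i-4a_i^2 .
\end{equation}
It follows that
\begin{align}
\frac d{dt}\log\Big|\frac{a_i}{a_j}\Big|&=-4(a_i-a_j)(\mu_k+P),\label{ratio}\\
\dot\mu_i&=\mu_iS^2-4P(K_i+\mu_i^2)+2\big[P-\mu_i(\mu_j^2+\mu_k^2)+\mu_j\mu_ka_i\big]\label{mu}\\
&=\mu_i\big[S^2-4\mu_j\mu_k(K_i+\mu_i^2)+O(|a|^2)\big]+2a_1a_2a_3.\notag
\end{align}

We label the frame so that $a_1\ge a_2\ge a_3$, which is preserved by \eqref{ratio}. Thus $A\ge B\ge C$ on $\SU$ and $A\ge B$ on $\SL$. We have $-\mu_3<\mu_1\le\mu_2\le\mu_3$, so $|a|$ is comparable to $\mu_3$. Also $\mu_2>0$ on $\SU$ and $\mu_1<0$ on $\SL$. By \eqref{mu}, $\dot\mu_i$ has the sign of $a_3$ wherever $\mu_i=0$. Consequently:
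\begin{equation}\label{cross}
\text{$P$ vanishes at most once along a solution, and $\dot P>0$ when it does.}
\end{equation}
We will also use
\[
\psi=\frac{a_2+|a_3|}{a_1}=\frac{B+C}A,\qquad r=|\mu_1|+|\mu_2|=\max(a_1-a_2,|a_3|),\qquad \kappa=\max_i|K_i| .
\]
Here $\frac12\mu_3r\le\kappa\le2\mu_3r$, and $P$ has the sign of $\psi-1$. If $P\le0$ then $r=a_1-a_2$ and $\kappa=-K_1$. If $P\ge0$ then $r=|a_3|$ and $\kappa=|K_3|$.

\subsection{The solvable groups}
Let $e_3$ be a unit normal to the abelian ideal $\R^2$. In an orthonormal basis of that ideal, write $\operatorname{ad}e_3$ as $D=h\,\Id+\Sigma+wJ$, where $\Sigma$ is symmetric and traceless and $J$ is rotation by $\pi/2$. Define
\[
\Sigma^2=x\,\Id,\qquad y=w^2,\qquad z=h^2,\qquad b=x+z .
\]
The numbers $x,y,z$ determine $D$ up to sign and orthogonal conjugation, and the eigenvalues of $D$ are $h\pm\sqrt{x-y}$. For $z=0$ we obtain Sol if $x>y$, Nil if $x=y>0$, and $\Et$ if $x<y$. For $z>0$ the group is not unimodular, and it is of Bianchi type III if $x-y=z$.

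The Ricci operator equals $-2b$ on $e_3$ and $\frac12[D,D^t]-\frac12(\tr D)(D+D^t)$ on $\R^2$ (see \cite[Section 3]{Ar}). So $\mathcal K$ equals $x-z$ on $e_3$ and $-b\,\Id-\Theta$ on $\R^2$, where
\[
\Theta=2(wJ-h\,\Id)\Sigma,\qquad \Theta^2=4x(y+z)\,\Id .
\]
The metric is flat exactly when $b=0$. On $\R^2$ we have $f(\mathcal K)=E\,\Id+2(b-1)\Theta$, with $E=b^2-2b+4x(y+z)$. A frame evolving by $\dot e=\frac12Qe$ stays orthonormal, and in such a frame
\[
\dot D=ED-(b-1)[D,\Theta]=ED+4(b-1)w\,(xJ+w\Sigma+hJ\Sigma).
\]
Therefore
\begin{equation}\label{xyz}
\dot x=2Ex+8(b-1)xy,\qquad \dot y=2Ey+8(b-1)xy,\qquad \dot z=2Ez .
\end{equation}

\section{Singularities and Comparison for $\SU$ and $\SL$}\label{Tools}

\subsection{Finite-time singularities}

\begin{lemma}\label{blow}
There is a constant $r_0$ such that $T<\infty$ if and only if $r>r_0$ at some time. In particular, $T<\infty$ is an open condition on the initial data. If $r(t)>r_0$, then $r\to\infty$ and $\int_t^T\mu_3^2\le4/r(t)^2$. Every solution on $\SU$, and every solution with $P<0$ throughout, has $T<\infty$.
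\end{lemma}

\begin{proof}
If $P\ge0$, then $\dot r/r=f_3=\kappa^2+O(\mu_3^2)$. If $P\le0$, then \eqref{a} gives $\dot r/r=S^2-4P(a_1+a_2)+O(\mu_3^2)$, and $S^2-4P(a_1+a_2)\ge K_1^2=\kappa^2$. In both cases $\dot r/r\ge\mu_3^2(r^2/4-c_0)$ for a universal constant $c_0>0$. Once $r>r_0:=\sqrt{8c_0}$ we have
\[
\dot r\ge\tfrac18\mu_3^2r^3\ge\tfrac1{32}r^5,
\]
which gives $T<\infty$ and the integral bound.

Suppose that $T<\infty$ and that $r$ is bounded. Since $\frac d{dt}\log|a_3|=(K_3+1)^2-1$ and $|a_3|\le r$, we see that $|a_3|$ is bounded away from zero and that $\int_0^TK_3^2<\infty$. From $K_3=\mu_3a_3-\mu_1\mu_2$ we get $\int_0^T\mu_3^2<\infty$, and so $\int_0^T\kappa^2<\infty$. Then each $\log|a_i|$ is bounded and the solution extends past $T$, a contradiction. So $T<\infty$ implies that $r$ exceeds $r_0$ and tends to infinity.

On $\SU$ we have $\mu_3\ge a_3/2$ and $\mu_1\mu_2\le a_3^2/4$. Hence $K_3\ge a_3^2/4$ and $\dot a_3\ge a_3^3/2$, so $T<\infty$. On either group, $P<0$ means $\mu_1<0<\mu_2$. In that case $K_2+K_3>0$ and $K_2\ge(\mu_2-\mu_1)a_2>|a_2a_3|$. Thus $\frac d{dt}\log|a_2a_3|\ge|a_2a_3|^2$, which cannot hold for all $t\geq0$.
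\end{proof}

\begin{lemma}\label{types}
Suppose that $T<\infty$.
\begin{enumerate}
\item If $P\ge0$ at some time, the singularity is round on $\SU$. On $\SL$ it is a Nil singularity with $A/C,\,B/C\to0$.
\item If $P<0$ throughout, then either $\psi\to0$, which gives a Nil singularity, or $a/|a|$ converges to a vector with nonzero entries and $\psi=1$, which gives a rank-one singularity. The condition $\psi\to0$ is open in the initial data.
\end{enumerate}
In all cases $\kappa\sim\frac12(T-t)^{-1/2}$. At a round or rank-one singularity, $(T-t)^{-1/2}g(t)$ converges to a left-invariant metric. At a Nil singularity, the largest of $A,B,C$ is asymptotic to a positive multiple of $(T-t)^{1/18}$, and the other two to positive multiples of $(T-t)^{5/18}$.
\end{lemma}

\begin{proof}
Take $i=3$ in case (1) and $i=1$ in case (2), and put $I(t)=-4\int_0^ta_iP$. By \eqref{ratio},
\[
\frac{a_i}{a_j}(t)-1=\Big(\frac{a_i}{a_j}(0)-1\Big)\exp\Big(-4\int_0^ta_i\mu_k\Big)e^{I(t)}.
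\]
The middle factor has a positive limit by Lemma \ref{blow}, and $I$ is eventually monotone by \eqref{cross}. The limit $I\to-\infty$ is possible only in case (1) on $\SU$, and it gives a round singularity. The limit $I\to+\infty$ is possible only in the other cases. There $a_i\ne a_j$ for both $j\ne i$, so $a_j/a_i\to0$ and we have a Nil singularity.

Suppose that $I$ has a finite limit. Then so do the ratios $a_i/a_j$. These limits are nonzero by \eqref{ratio}, because $-(a_i-a_j)P\ge0$ eventually. So $a/|a|$ converges to a vector $\hat a$ with nonzero entries. Since $|a|\to\infty$, \eqref{a} gives $\int_0^T|a|^4=\infty$, and hence $P(\hat a)=0$. Thus exactly one $\mu_l$ vanishes at $\hat a$, where $l=1$ on $\SU$ and $l=2$ on $\SL$, and the Ricci tensor of $\hat a$ has rank one. We then have $K_l\sim-S$ and $\frac d{dt}\log|a|\sim S^2$, and \eqref{mu} becomes
\[
\dot\mu_l=(5+o(1))S^2\mu_l+2a_1a_2a_3 .
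\]
In case (1), $\mu_l$ eventually has the sign of $a_3$. Then $|\mu_l|/|a|$ eventually increases, contradicting $\mu_l(\hat a)=0$. This proves the alternatives.

For small $\varepsilon$, on the open set $\{\psi<\varepsilon,\ a_1>1/\varepsilon\}$ the vector $(f_1,f_2,f_3)/a_1^4$ is close to $(9,1,1)/16$. So this set is forward invariant, and $\psi\to0$ exactly for the solutions that enter it.

In every case $\kappa/|a|^2$ has a positive limit and $\frac d{dt}\log|a|\sim\kappa^2$. Integrating $\frac d{dt}|a|^{-4}$ gives $\kappa^2\sim1/(4(T-t))$, and the claim about round and rank-one singularities follows. In the Nil case,
\[
f_i\sim\frac1{4(T-t)},\qquad f_j\sim f_k\sim\frac1{36(T-t)} .
\]
Hence $|a_j/a_i|$, $|a_k/a_i|$ and $|a|^{-2}$ are $O((T-t)^{1/5})$. Repeating the integration shows that the relative errors in the last display are $O((T-t)^{1/5})$. The absolute errors are therefore integrable, and the rates for $A,B,C$ follow.
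\end{proof}

\begin{lemma}\label{small}
If $P<0$ and $\kappa<1$ initially, then the solution reaches $P=0$, and $\kappa<1$ at that time.
\end{lemma}

\begin{proof}
We have $\dot K_1=(\mu_1-a_1)a_1f_1+\mu_3a_2f_2+\mu_2a_3f_3$. While $P<0$ and $\kappa=-K_1<1$, we have $f_1\le-\kappa$, so the first term is at least $a_1^2\kappa$. The second term is positive, and so is the third on $\SU$. On $\SL$ the third is at least $-\frac34a_1^2\kappa$, because $|f_3|\le3\kappa$ and $\mu_2+|a_3|=|\mu_1|<a_1$. So $\kappa$ and $a_1$ decrease, and $a$ stays bounded. By Lemma \ref{blow}, $P$ cannot remain negative.
\end{proof}

\subsection{Dependence on the coupling}
Fix initial data $a(0)$ that are not round, and introduce a new time $\sigma$, starting at $0$, by
\[
d\sigma=N\,dt,\qquad N=a_2(a_1-a_3)>0 .
\]
(When the $a_i$ are distinct, \eqref{ratio} shows that $-4\sigma$ is the change in the logarithm of a cross-ratio of $0,a_1,a_2,a_3$. This motivates the choice.) Let $a^\tau(\sigma)$ be the solution starting at $e^\tau a(0)$, which corresponds to $\alpha=e^{2\tau}$. The derivative $\partial_\tau$ is always taken at fixed $\sigma$, while a dot still denotes $d/dt$ along a single solution.

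\begin{lemma}\label{lin}
We have $\partial_\tau\log|a_i|=p+qa_i$, where $(p,q)=(1,0)$ initially and
\begin{equation}\label{pq}
\dot p=2S^2p+2(3PS-sS-P)q,\qquad \dot q=-8Pp+(3S^2+2S-12sP)q .
\end{equation}
\end{lemma}

\begin{proof}
The functions $\xi_i=\partial_\tau\log|a_i|$ are determined by $\xi_i(0)=1$ and the linear system $\dot\xi_i=\delta f_i-f_i\,\delta\log N$, where $\delta$ is the variation induced by $\delta a_i=a_i\xi_i$. For $\xi_i=p+qa_i$ one finds $\delta\log N=2p+2sq$ and
\[
\delta s=sp+(s^2-S)q,\qquad \delta S=2Sp+(sS+3P)q,\qquad \delta P=3Pp+(5sP-S^2)q .
\]
Insert these in \eqref{a} and use $a_i^3=2sa_i^2-(s^2+S)a_i+sS-P$. The result is
\[
\delta f_i-(2p+2sq+qa_i)f_i=(2S^2-8Pa_i)p+\big[2(3PS-sS-P)+(3S^2+2S-12sP)a_i\big]q .
\]
If \eqref{pq} holds, the right side equals $\dot p+\dot qa_i$. So $p+qa_i$ solves the linear system.
\end{proof}

For any function $\lambda$ of $a$, \eqref{pq} gives
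\begin{align}
\frac d{dt}(p+\lambda q)&=(2S^2-8P\lambda)(p+\lambda q)+\cR(\lambda)\,q,\label{cone1}\\
\dot q&=-8P(p+\lambda q)+\big[3S^2+2S-4P(3s-2\lambda)\big]q,\label{cone2}
\end{align}
where
\[
\cR(\lambda)=\dot\lambda+8P\lambda^2+(S^2+2S-12sP)\lambda+2(3PS-sS-P).
\]
Substituting \eqref{K} and \eqref{a}, we obtain in particular
\begin{equation}\label{Rai}
\tfrac12\cR(a_i)=-\mu_iK_i+(1+K_i)(a_iK_i-3P).
\end{equation}
We will repeatedly use the fact that a linear system with nonnegative off-diagonal coefficients preserves nonnegativity of its unknowns.

\begin{lemma}\label{coneN}
As long as $P<0$, we have $p+a_1q\ge0$ and $\dot q\ge-q/3$, and $q>0$ for $t>0$.
\end{lemma}

\begin{proof}
On $\SU$ take $\lambda=\frac12(a_2+a_3)$. By \eqref{Rai},
\begin{align*}
\cR(\lambda)&=\tfrac12\cR(a_2)+\tfrac12\cR(a_3)-2P(a_2-a_3)^2\\
&=-2\mu_1(\mu_2^2+\mu_3^2)+a_2K_2^2+a_3K_3^2-6P\mu_2\mu_3-2P(a_2-a_3)^2>0 .
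\end{align*}
On $\SL$ take $\lambda=0$. There $S=\mu_3a_3+\mu_1\mu_2<0$ and $s=\mu_2+a_2>0$, so $\cR(0)>0$. In both cases \eqref{cone1} and \eqref{cone2} show that $p+\lambda q\ge0$ and $q\ge0$. Since $\lambda\le a_1$ and $3s>2\lambda$, we get $p+a_1q\ge0$ and $\dot q\ge(3S^2+2S)q\ge-q/3$. Finally $\dot q(0)=-8P>0$, so $q>0$ for $t>0$.
\end{proof}

\begin{proposition}\label{hat}
Suppose that $A_0>B_0+C_0$. There is a number $\hat\alpha\in(0,\infty)$ such that the solution reaches $P=0$ if $\alpha<\hat\alpha$, has a rank-one singularity if $\alpha=\hat\alpha$, and has a Nil singularity with $\psi\to0$ if $\alpha>\hat\alpha$.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the set of $\tau$ for which $P<0$ throughout. It is closed by \eqref{cross} and bounded below by Lemma \ref{small}. While $P<0$, \eqref{ratio} bounds $\frac d{dt}\log\psi$ above by a multiple of $\mu_3^2$. By Lemma \ref{blow}, $\int_0^T\mu_3^2\to0$ as $\tau\to\infty$. Since $\psi(0)<1$, all large $\tau$ lie in $\mathcal T$.

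Let $\tau_0\in\mathcal T$ and $\tau_1>\tau_0$. We claim that $\tau_1\in\mathcal T$ and $\psi^{\tau_1}\to0$. Let $\bar\sigma$ be the supremum of those $\sigma$ such that every $a^\tau$ with $\tau\in[\tau_0,\tau_1]$ exists and has $P<0$ on $[0,\sigma]$. It is finite by Lemma \ref{blow}. On $[0,\bar\sigma)$, Lemmas \ref{lin} and \ref{coneN} give
\begin{equation}\label{mono}
\partial_\tau a_1\ge0,\qquad -\partial_\tau\log\psi\ge(a_1-a_2)q=rq\ge0 .
\end{equation}
Suppose that $a^{\tau_1}$ exists beyond $\bar\sigma$. Then all these solutions are bounded on $[0,\bar\sigma)$, so by Lemma \ref{blow} none of them ends at $\bar\sigma$. They also satisfy $\psi^\tau(\bar\sigma)\le\psi^{\tau_0}(\bar\sigma)<1$. This contradicts the definition of $\bar\sigma$. Hence $a^{\tau_1}$ ends at $\bar\sigma$ and $\tau_1\in\mathcal T$. As $\tau_1$ was arbitrary, $[\tau_0,\infty)\subset\mathcal T$.

If $\psi^{\tau_1}\not\to0$, then $\psi^{\tau_1}\to1$ by Lemma \ref{types}. By \eqref{mono}, $\psi^\tau\to1$ as $\sigma\to\bar\sigma$ for all $\tau\in[\tau_0,\tau_1]$, so all these solutions end at $\bar\sigma$. Along each of them $r\to\infty$, and $\liminf q>0$ by Lemma \ref{coneN}, since $T<\infty$. Fatou's lemma gives
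\[
\log\psi^{\tau_0}-\log\psi^{\tau_1}\ge\int_{\tau_0}^{\tau_1}rq\,d\tau\longrightarrow\infty,
\]
whereas the left side tends to $0$. This proves the claim.

Thus $\mathcal T=[\hat\tau,\infty)$, and $\psi\to0$ for $\tau>\hat\tau$. Since $\psi\to0$ is an open condition, it fails at $\hat\tau$, and there the singularity has rank one. Set $\hat\alpha=e^{2\hat\tau}$.
\end{proof}

When $A_0\le B_0+C_0$, so that $P\ge0$ initially, we set $\hat\alpha=\infty$.

\section{Analysis of RG-2 Flow for the Homogeneous Geometries}\label{Analysis}

\subsection{$\SU$ geometries}
On $\SU$ the Ricci curvature is nonnegative exactly when $\mu_1\ge0$, that is, when $A\le B+C$. With $\alpha_*=\hat\alpha$, Lemmas \ref{blow} and \ref{types} and Proposition \ref{hat} give the complete picture.

\begin{theorem}[RG-2 Flow for $\SU$ Geometries]\label{thmSU}
Let $A_0\ge B_0\ge C_0$. For every $\alpha>0$ we have $T<\infty$ and $A,B,C\to0$. There is $\alpha_*\in(0,\infty]$, finite if and only if $A_0>B_0+C_0$, with the following properties.
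\begin{enumerate}
\item If $\alpha<\alpha_*$, then $(T-t)^{-1/2}g(t)$ converges to a round metric.
\item If $\alpha=\alpha_*$, then $(T-t)^{-1/2}g(t)$ converges to a left-invariant metric with $A=B+C$.
\item If $\alpha>\alpha_*$, the solution has a Nil singularity, and $(T-t)^{-1/18}A$, $(T-t)^{-5/18}B$ and $(T-t)^{-5/18}C$ have positive limits.
\end{enumerate}
\end{theorem}

\subsection{$\SL$ geometries}
In this subsection we write
\[
\mu=\mu_3,\qquad m=-\mu_1,\qquad n=-\mu_2,\qquad c=m+n=-a_3,\qquad d=m-n=a_1-a_2 .
\]
Thus $-m<n\le m<\mu$, and $P=\mu mn$ and $S=mn-\mu c<0$. The quantity that decides the life span is
\[
L=\begin{cases}\mu c-mn,& n\le0,\\ \mu c+n^2,& n\ge0 .\end{cases}
\]
It satisfies $L\ge m^2$, and $L=-S$ for $n\le0$. From \eqref{mu} one computes
\begin{equation}\label{Sdot}
\dot S=(S+2)(2S^2-4sP)-12P^2
\end{equation}
and, for $n\ge0$,
\begin{equation}\label{Ldot}
\dot L=F+(L-2)G,
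\end{equation}
where
\begin{align*}
F&=\mu c^2d\,(\mu^2-\mu d-nd)+n^2\big[\mu^2(9m^2-4mn-n^2)-mnc^2\big],\\
G&=\mu^2(m^2+3n^2)+\mu c^3+mn(c^2+2mn).
\end{align*}
For $n\ge0$ we have $\mu(\mu-d)>nd$ and $9m^2-4mn-n^2\ge c^2$, so $F>0$. Using also $cd\le m^2$, $9m^2n^2\le c^4$ and $\mu c\le L\le3\mu m$, we get
\begin{equation}\label{FG}
0<F\le\mu^3c^2d+\mu^2c^4\le LG,\qquad G\ge L^2/9 .
\end{equation}

\subsubsection{Immortal solutions}

\begin{lemma}\label{imm}
A solution is immortal if and only if $L<2$ throughout. An immortal solution eventually has $n>0$, and it satisfies exactly one of the following.
\begin{enumerate}
\item $L\to0$, $A\sim B\sim8t$, and $C$ has a positive limit.
\item $L\to2$, $A,B\to2$, $C\sim1/t$, and $(K_1,K_2,K_3)\to(0,0,-2)$.
\end{enumerate}
If $n\ge0$ and $L<1$ at some time, the solution is immortal of type (1). In particular, type (1) is an open condition.
\end{lemma}

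\begin{proof}
If $L<2$ throughout, then $r\le2m$ is bounded, and $T=\infty$ by Lemma \ref{blow}. Suppose that $L\ge2$ at some time. If $n\ge0$ at that time, then \eqref{Ldot} and \eqref{FG} force $T<\infty$. If $n<0$, then $S\le-2$ persists by \eqref{Sdot}. So either $P<0$ throughout or $L\ge2$ when $n$ reaches $0$, and again $T<\infty$.

Now let $T=\infty$. By Lemma \ref{blow} we may assume $n>0$. Then $K_2=mn+\mu d\ge m^2\ge c^2/4$, so $a_2=\mu-m$ increases and $\mu$ is bounded away from zero. If $a_2\to\infty$, then $c<2/\mu\to0$. Otherwise $\int^\infty c^2<\infty$. Since $c\leq 2m$ and $K_3=-(L+nd)$ are bounded, so is $\dot c$, and again $c\to0$.

The ratio $\eta=d/c$ satisfies
\[
\dot\eta=\big(-4\mu(\mu-c)+4mn-8\mu P\big)\eta\le-\mu^2\eta
\]
for large $t$, so $\eta\to0$. It follows that $m\sim n\sim c/2$, $a_1\sim a_2\sim\mu$, $L\sim\mu c$ and $A\sim B\sim4/L$. Moreover $K_1=mn-\mu d$ and $K_2$ tend to $0$, $G\sim L^2$, and $F=o(L^2)$ by \eqref{FG}. Hence
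\[
\dot L=L^2\big(L-2+o(1)\big).
\]
So either $L\to2$, or $L\to0$ with $L\sim1/(2t)$.

For $C$ we use $-\dot C/C=f_1+f_2=4mn+2m^2n^2+2\mu^2d^2$. If $L\to0$ this is $O(t^{-2})$, so $C$ has a positive limit. If $L\to2$, then $\mu\to\infty$ and $\mu^2mn\to1$. Also $a_2\eta\to0$, because $f_2\to0$ and $\dot\eta\le-\mu^2\eta$, and so $\mu^2d\to0$. Therefore $\frac d{dt}(1/C)=\frac14a_1a_2(f_1+f_2)\to1$.

Finally, \eqref{FG} gives $\dot L\le2(L-1)G$ for $n\ge0$, so the condition $L<1$ is preserved there.
\end{proof}

\subsubsection{An invariant cone}
The cone of Lemma \ref{coneN} is no longer available once $P$ changes sign. We replace it by one that is preserved wherever $L\le2$. Put
\[
\lambda_+=\tfrac32a_1-\tfrac12a_2+\tfrac14a_3=\mu+\tfrac14(m-7n).
\]

\begin{lemma}\label{barrier}
If $L\le2$, then $\cR(a_3)\ge0$. If in addition $n\ge0$, then $\cR(\lambda_+)\le0$.
\end{lemma}

\begin{proof}
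Let $k=-K_3=\mu c+mn$ and $W=ck-3P$. By \eqref{Rai}, $\frac12\cR(a_3)=\mu k+(1-k)W$.

First let $n\le0$, and put $\nu=-mn\ge0$. Then $W=ck+3\mu\nu$, $c<\mu$, $k\ge-\nu$ and $k+2\nu=L\le2$. For $0\le k\le1$ all terms are nonnegative. Otherwise $k(1-k)<0$, and replacing $c$ by $\mu$ gives
\[
\frac{\cR(a_3)}{2\mu}\ge k(2-k)+3\nu(1-k).
\]
For $k<0$ the right side is at least $k(2k-1)>0$. For $1<k\le2$ it is at least $\frac12(2-k)(3-k)\ge0$.

Now let $n\ge0$. Then $k=L+nd$ and $W=\mu(c^2-3mn)+cmn>0$. Since
\begin{equation}\label{elem}
\mu^2-mn-\mu d=(\mu-m)(\mu+n)\ge0,
\end{equation}
we have $\mu k-W=c(\mu^2-mn)-\mu d^2\ge2\mu nd$. In particular $W\le\mu L\le2\mu$. Hence
\[
\tfrac12\cR(a_3)=(\mu k-W)-ndW+(2-L)W\ge nd(2\mu-W)+(2-L)W\ge0 .
\]

For $\lambda_+$, expansion using \eqref{a} gives the two polynomial identities
\[
\cR(\lambda_+)=-U+2S^2\lambda_+-PV,\qquad -4S\lambda_+=U+nZ,
\]
where, with $a_2=\mu-m$,
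\begin{align*}
U&=d\,(4\mu^2+\mu d-4mn),\\
V&=8a_2^2+(13m-11n)a_2+\tfrac12(m^2+20mn+7n^2),\\
Z&=8a_2^2+8da_2+m(3m-5n).
\end{align*}
Here $V>0$, and $U\ge5\mu d^2$ by \eqref{elem}. Since $|S|=\mu c-mn\le2-mn$,
\[
\cR(\lambda_+)=-\big(1-\tfrac12|S|\big)U+\tfrac12n|S|Z-\mu mnV\le\tfrac n2\big(|S|Z-mU-2\mu mV\big).
\]
If $Z\le0$ we are done. If $Z>0$, then $|S|Z\le\mu cZ$, and it suffices to show that $cZ\le5md^2+2mV$. This follows from $c\le2m$, $c(3m-5n)\le3m^2$ and $8d\le13m-11n$, since
\[
cZ\le2m(8a_2^2+8da_2)+3m^3\quad\text{and}\quad 5md^2+2mV\ge2m(8a_2^2+8da_2)+6m^3 .\qedhere
\]
\end{proof}

\begin{lemma}\label{Lmono}
Put $u=p+a_3q$ and $v=p+\lambda_+q$. Along a solution, as long as $L\le2$, we have $u,q\ge0$ where $n\le0$ and $u,v\ge0$ where $n\ge0$. In both regions $\partial_\tau L\ge0$; at $n=0$ this holds for both expressions defining $L$.
\end{lemma}

\begin{proof}
Initially $u=v=1$ and $q=0$. For $n\le0$ we have $P\le0$, so $u,q\ge0$ by \eqref{cone1}, \eqref{cone2} and Lemma \ref{barrier}. Then $p=u+cq\ge0$ and $s>0$, so $\partial_\tau L=-2Sp-(sS+3P)q\ge0$.

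For $n\ge0$ we have $\lambda_+-a_3\ge\mu$, so $u,v\ge0$ when the solution enters this region. Substitute $q=(v-u)/(\lambda_+-a_3)$ in \eqref{cone1}, for $\lambda=a_3$ and for $\lambda=\lambda_+$. By Lemma \ref{barrier}, the resulting system for $(u,v)$ has nonnegative off-diagonal coefficients. Hence $u,v\ge0$. Next, Lemma \ref{lin} gives
\begin{equation}\label{dL}
\partial_\tau L=2Lu+\Omega q,\qquad \Omega=c(\mu^2-mn)-2\mu nd .
\end{equation}
By \eqref{elem}, $0\le\mu d^2\le\Omega\le\mu L$. So $\partial_\tau L/(2L)$ is a convex combination of $u$ and $v$.
\end{proof}

\subsubsection{The threshold}

\begin{proposition}\label{down}
If $a^{\tau_1}$ is immortal and $\tau_0<\tau_1$, then $a^{\tau_0}$ is immortal of type (1).
\end{proposition}

\begin{proof}
Since $K_2>0$ for either sign of $n$, we have $N\ge a_2^2\ge a_2(0)^2$. So an immortal solution exists for all $\sigma\ge0$. Let $\bar\sigma$ be the supremum of those $\sigma$ such that every $a^\tau$ with $\tau\in[\tau_0,\tau_1]$ exists and has $L<2$ on $[0,\sigma]$. By Lemma \ref{Lmono}, $L^\tau$ is nondecreasing in $\tau$ on $[0,\bar\sigma)$. If $\bar\sigma$ were finite, none of these solutions could end at $\bar\sigma$, by Lemma \ref{imm}. We would then have $L^\tau(\bar\sigma)\le L^{\tau_1}(\bar\sigma)<2$, contradicting the definition of $\bar\sigma$. So all these solutions are immortal.

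Suppose that $L^{\tau_0}\to2$. Then $L^\tau\to2$ for every $\tau\in[\tau_0,\tau_1]$. Fix such a $\tau$. By the proof of Lemma \ref{imm}, we have $S\to-2$, $s\sim\mu\to\infty$ and $sP\to1$. All $f_i$ tend to $0$, so $\dot s/s\to0$. With $\hat q=sq$, the system \eqref{pq} becomes
\[
\dot p=(8+o(1))p+(4+o(1))\hat q,\qquad \dot{\hat q}=(-8+o(1))p+(-4+o(1))\hat q .
\]
The functions $u=p+o(1)\hat q$ and $v=p+(1+o(1))\hat q$ are nonnegative and never vanish together. So for large $t$, $2p+\hat q$ is positive and comparable to $|p|+|\hat q|$. It follows that
\[
\frac d{dt}(2p+\hat q)=(4+o(1))(2p+\hat q),
\]
and \eqref{dL} gives $\partial_\tau L\sim2(2p+\hat q)\to\infty$. By Fatou's lemma, $L^{\tau_1}-L^{\tau_0}\to\infty$ as $\sigma\to\infty$, which is impossible.
\end{proof}

The set of couplings that give an immortal solution is closed in $(0,\infty)$ by Lemma \ref{blow}. It is bounded, because $L$ is homogeneous of degree two in $a$. It contains all small $\alpha$ by Lemmas \ref{small} and \ref{imm}, since $L=\kappa$ when $n=0$. By Proposition \ref{down} it is an interval $(0,\alpha_*]$, and the solution has type (1) for $\alpha<\alpha_*$. Since type (1) is an open condition, the solution has type (2) at $\alpha_*$. Couplings $\alpha\ge\hat\alpha$ give $T<\infty$, so $\alpha_*<\hat\alpha$. Together with Lemma \ref{types} and Proposition \ref{hat}, this proves the next theorem.

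\begin{theorem}[RG-2 Flow for $\SL$ Geometries]\label{thmSL}
Let $A_0\ge B_0$ and $C_0$ be arbitrary. There are numbers $0<\alpha_*<\hat\alpha\le\infty$, with $\hat\alpha$ finite if and only if $A_0>B_0+C_0$, such that the following hold.
\begin{enumerate}
\item If $\alpha<\alpha_*$, then $T=\infty$, $A\sim B\sim8t$, and $C$ has a positive limit.
\item If $\alpha=\alpha_*$, then $T=\infty$, $A,B\to2\alpha$ and $C\sim\alpha^2/t$. The principal sectional curvatures tend to $0,0,-2/\alpha$.
\item If $\alpha_*<\alpha<\hat\alpha$, the solution has a Nil singularity with $A/C,\,B/C\to0$.
\item If $\alpha=\hat\alpha$, then $T<\infty$ and $(T-t)^{-1/2}g(t)$ converges to a left-invariant metric with $A=B+C$.
\item If $\alpha>\hat\alpha$, the solution has a Nil singularity with $B/A,\,C/A\to0$.
\end{enumerate}
In the last three cases $A,B,C\to0$, with the exponents given in Lemma \ref{types}.
\end{theorem}

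\subsection{Solvable geometries}
Assume that the metric is not flat, and put $\gamma=4x(y+z)/b^2$ and $\beta=4xy/b^2$. The principal sectional curvatures are $-b(1\pm\sqrt\gamma)$ and $x-z$. From \eqref{xyz} and $4xz\le b^2$ we obtain
\begin{equation}\label{bdot}
\dot b=2b^2\big[(b-1)(1+\gamma+\beta)+\gamma-1\big]\le4b^2(b-1)+8(2b-1)xy .
\end{equation}
So the conditions $b<\frac12$ and $b>2$ are both preserved. We call a solution \emph{subcritical} if $b<\frac12$ at some time, \emph{supercritical} if $b>2$ at some time, and \emph{critical} otherwise. The first two conditions are open.

\subsubsection{Ricci solitons}
Suppose that $D$ is normal, so that $xy=0$, or that the group is Nil. These metrics are the algebraic Ricci solitons \cite{Ar}. By \eqref{xyz}, the ratios $x:y:z$ are constant, and so are $\gamma$ and $\beta$. Equation \eqref{bdot} has the single positive equilibrium
\[
b_*=\frac{2+\beta}{1+\gamma+\beta},
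\]
which equals $\frac23$ for Nil and lies in $[1,2]$ for normal $D$. If $b<b_*$, the solution is immortal and $tb$ has a positive limit. If $b>b_*$, then $b\to\infty$ in finite time. So $\alpha_*=b_*/b(g_0)$. For Nil this is the threshold $2B_0C_0/(3A_0)$ of \cite{GGI}; at the threshold itself the solution is a steady soliton, and hence immortal.

\subsubsection{The phase plane}
In all other cases $xy>0$ and $\rho:=z+|x-y|>0$. By \eqref{xyz}, the ratios $\zeta=z/\rho$ and $\omega=(x-y)/\rho$ are constant. Put $\theta=\min(x,y)/\rho>0$. Then
\[
X:=\frac x\rho=\theta+\max(\omega,0),\qquad Y:=\frac y\rho=\theta+\max(-\omega,0),\qquad M:=\frac b\rho=X+\zeta,
\]
and $\gamma$ and $\beta$ depend only on $\theta$. With a prime denoting $\frac1{2b}\frac d{dt}$, the flow becomes
\begin{equation}\label{plane}
\theta'=(b-1)M\beta,\qquad b'=b\big[(b-1)(1+\gamma+\beta)+\gamma-1\big].
\end{equation}
Changing $\alpha$ rescales the initial value of $b$ and leaves that of $\theta$ fixed. Except on $\Et$, we have $M>0$ at $\theta=0$. Then \eqref{plane} is smooth up to that line, and $y/b=Y/M$ is bounded. On $\Et$, $y/b$ is bounded as long as $\theta$ stays away from zero. In these situations the solution continues as long as $b$ is bounded.

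The function $M^2(\gamma-1)=4XY-(X-\zeta)^2$ is a strictly convex quadratic in $\theta$, and it is nonpositive at $\theta=0$. If it vanishes there, then it is at least $3\theta^2$; this happens exactly for $\Et$ and Bianchi III. So there is a number $\theta_*\ge0$, equal to zero only for these two groups, such that $\gamma-1$ has the sign of $\theta-\theta_*$ for all $\theta>0$. By \eqref{plane}, the quadrants
\[
Q_+=\{b>1,\ \theta>\theta_*\},\qquad Q_-=\{b<1,\ \theta<\theta_*\}
\]
are forward invariant. A solution on the boundary of either quadrant, other than the equilibrium $(\theta,b)=(\theta_*,1)$, enters that quadrant. In $Q_+$ we have $b'\ge b(b-1)$, and in $Q_-$ we have $b'\le b(b-1)$. Hence solutions that enter $Q_+$ are supercritical and solutions that enter $Q_-$ are subcritical.

For use on $\Et$, we record that \eqref{xyz} with $z=0$ and $b=x$ reads
\begin{equation}\label{E2}
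\dot x=2x\big[x(x-2)+4y(2x-1)\big],\qquad \dot y=2xy\,(5x+4y-6).
\end{equation}

\emph{Supercritical solutions.} Once $b>2$, $\theta$ increases and $\dot b\ge2b^2(b-2)$. So $T<\infty$ and $b\to\infty$. Along the orbit,
\begin{equation}\label{orbit}
\frac{d\log b}{d\theta}=\frac{1+\gamma+\beta}{M\beta}+\frac{\gamma-1}{(b-1)M\beta}.
\end{equation}
For $b>2$ the right side is bounded on compact intervals of $\theta>0$. Hence $\theta\to\infty$, so $y/x\to1$ and $z/x\to0$. This is a Nil singularity.

\emph{Subcritical solutions.} Once $b<\frac12$, both $b$ and $\theta$ decrease. If the group is not $\Et$, then $T=\infty$, and \eqref{bdot} places $-\dot b/b^2$ between two positive constants. Thus $b\to0$ and $\int^\infty b\,dt=\infty$, and \eqref{plane} gives $\theta\to0$. Then $\beta\to0$ and $b\sim1/(4t)$. So $t\cdot(x,y,z)$ converges to a limit with $xy=0$, which is a nonflat Ricci soliton.

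On $\Et$, \eqref{E2} gives $\dot x\le-\varepsilon xy$ eventually, for some $\varepsilon>0$, so $\int^Txy<\infty$. Since $\dot y/y\le8xy$, $y$ is bounded and $T=\infty$. Also $\dot\theta=8(x-1)xy/\rho\le-4x$, so $\int^\infty x<\infty$. Hence $y$ has a positive limit and $x$ decays exponentially. The curvature then decays exponentially, and $g(t)$ converges to a flat metric.

\emph{Critical solutions.} A critical solution other than the equilibrium avoids the closures of $Q_\pm$. It therefore stays in $\{b>1,\ \theta<\theta_*\}$ or in $\{b<1,\ \theta>\theta_*\}$. So $\theta$ moves monotonically toward $\theta_*$ and has a limit $\bar\theta$.

Unless the group is $\Et$ and $\bar\theta=0$, the orbit stays in a compact set on which \eqref{plane} is smooth. Then $T=\infty$, and the limit set of the orbit is an invariant subset of $\{\bar\theta\}\times[\frac12,2]$. If $\bar\theta>0$, invariance forces $b=1$ and then $\gamma=1$. If $\bar\theta=0$, the group is Bianchi III and $b'=2b(b-1)$ on $\theta=0$, so again $b=1$. In both cases $(\theta,b)\to(\theta_*,1)$. This point is an equilibrium of \eqref{xyz}, that is, a steady soliton.

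On $\Et$ we have $\gamma>1$ everywhere, so the preceding argument excludes $\bar\theta>0$. Thus $y=x(1+1/\theta)\to\infty$ with $\frac12\le x<1$, and $T<\infty$ by \eqref{E2}. Also $dx/d\log y=2x-1+O(1/y)$. Since $x$ is bounded, $x\to\frac12$. Then $\dot y\sim4y^2$ and $y\sim1/(4(T-t))$.

\emph{Uniqueness of the threshold.} Fix the initial value $\theta_0$. Small initial values of $b$ are subcritical and large ones are supercritical, so by openness some value is critical. If $\theta_0=\theta_*$, only $b=1$ is critical. Otherwise, suppose that there are two critical values. Their orbits are graphs $b_1(\theta)<b_2(\theta)$ over the interval from $\theta_0$ to $\theta_*$. They lie on the same side of $b=1$ and have the same positive limit at $\theta_*$. By \eqref{orbit},
\[
\frac d{d\theta}\log\frac{b_2}{b_1}=\frac{\gamma-1}{M\beta}\Big(\frac1{b_2-1}-\frac1{b_1-1}\Big),
\]
and this has the sign of $\theta_*-\theta$. So $b_2/b_1>1$ increases as $\theta$ approaches $\theta_*$, a contradiction. There is thus exactly one critical value. By connectedness, all smaller values are subcritical and all larger ones are supercritical. Restoring $\alpha$, we have the following result.

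\begin{theorem}[RG-2 Flow for Solvable Geometries]\label{thmSolv}
Let $g_0$ be a nonflat left-invariant metric on $\R^2\rtimes\R$. There is $\alpha_*\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item If $\alpha<\alpha_*$, then $T=\infty$. On $\Et$, $g(t)$ converges exponentially to a flat metric. On the other groups, the structure constants of $g(t)/t$ in suitable orthonormal frames converge to those of a nonflat expanding Ricci soliton. For Nil this soliton is Nil; otherwise it is given by a normal matrix whose eigenvalues are proportional to those of $D$.
\item If $\alpha=\alpha_*$ and the group is not $\Et$, then $T=\infty$ and the structure constants of $g(t)$ in suitable orthonormal frames converge to those of a steady RG-2 soliton. Unless $D$ is normal or the group is Nil, this soliton depends only on the group and on $\alpha$, and two of its principal sectional curvatures are $0$ and $-2/\alpha$.
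\item If $\alpha=\alpha_*$ and the group is $\Et$, then $T<\infty$. Two principal sectional curvatures are asymptotic to $\pm(2\alpha(T-t))^{-1/2}$, while the scalar curvature tends to $-1/\alpha$.
\item If $\alpha>\alpha_*$, then $T<\infty$. If $D$ is normal, the solution shrinks self-similarly. Otherwise it has a Nil singularity.
\end{enumerate}
\end{theorem}

For non-LRS metrics on Sol, the limit in (2) has $(x,y,z)=(1,\frac14,0)/\alpha$ and principal sectional curvatures $(1,0,-2)/\alpha$. This is the soliton of \cite{GW,We}.

\subsection{The critical coupling}
We can now state the result for all geometries at once.

\begin{theorem}\label{main}
To every simply connected homogeneous Riemannian three-manifold $(M,g_0)$ there corresponds a number $\alpha_*\in(0,\infty]$ with the following properties.
\begin{enumerate}
\item The solution of \eqref{RG} has the limiting shape of the Ricci flow if and only if $\alpha<\alpha_*$. For nonflat metrics on groups, this means the behavior in part (1) of Theorems \ref{thmSU}, \ref{thmSL} and \ref{thmSolv}.
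\item If $\alpha>\alpha_*$, then $T<\infty$. The singularity is modeled on Nil, except for solvable geometries with $D$ normal and for the single coupling $\hat\alpha$ on $\SL$.
\item $\alpha_*=\infty$ if and only if $Rc(g_0)\ge0$.
\item On each group, $\alpha_*$ is a continuous function of the left-invariant metric $g_0$, and $\alpha_*(\ell g_0)=\ell\,\alpha_*(g_0)$ for $\ell>0$.
\item If $1+\alpha K>0$ for all sectional curvatures $K$ of $g_0$, then $\alpha<\alpha_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) are contained in the three theorems. So is (3), once we note that $Rc(e_2,e_2)=2\mu_1\mu_3<0$ on $\SL$ and that $Rc(e_3,e_3)=-2b<0$ for nonflat solvable geometries.

On each group we have identified both $\alpha<\alpha_*$ and $\alpha>\alpha_*$ with open conditions on the initial metric $g_0/\alpha$ of the flow with coupling $1$. This gives (4).

For (5), take $\alpha=1$. On $\SU$ and $\SL$, if $P<0$ initially then $\kappa=-K_1<1$, and by Lemma \ref{small} the solution reaches $P=0$ with $\kappa<1$. So we may assume that $P\ge0$ and $K_3>-1$. On $\SU$, Lemma \ref{types} gives a round singularity. On $\SL$ we have $L\le-K_3<1$, and Lemma \ref{imm} applies. For a nonflat solvable geometry the hypothesis gives $b(1+\sqrt\gamma)<1$. So either $b<\frac12$, or $b<1$ and $\gamma<1$. In the second case the solution starts in $Q_-$, or $D$ is normal and $b<b_*$. In every case it is subcritical.
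\end{proof}

\end{document}
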